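\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lo}[1]{\mathtt{#1}}
\newcommand{\al}[1]{\mathfrak{#1}}
\newcommand{\Sk}{\mathsf{Sk}}
\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\NExt}{\mathbf{NExt}}
\newcommand{\bp}{\square^{+}}
\newcommand{\past}{\blacklozenge}

\title{Blok-Esakia Theorems via Boolean Retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the general Blok-Esakia theorem of Bezhanishvili and Cleani, which relates the rule systems above $\lo{IPC}$, $\lo{biIPC}$ and $\lo{KM}$ to those above $\lo{Grz}$, $\lo{Grz.t}$ and $\lo{GL}$. In an algebra for any of the last three logics, each element lies between two Boolean combinations of open elements that have the same diamond. A Boolean retraction fixing these bounds therefore respects the diamond. It follows that every rule is equivalent to the G\"odel translation of a single rule. No duality, filtration, canonical rules or ultraproducts are needed. We also give a short proof of the Dummett-Lemmon conjecture for superintuitionistic and bi-superintuitionistic rule systems.
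\end{abstract}

\maketitle

\section*{Introduction}

The G\"odel translation interprets each superintuitionistic logic, fully and faithfully, in certain normal extensions of $\lo{S4}$, called its \emph{modal companions}. By the \emph{Blok-Esakia theorem} \cite{Blok,Esakia76}, exactly one companion contains $\lo{Grz}$, and the resulting correspondence is a lattice isomorphism; see \cite{WZ} for a survey. Wolter \cite{Wolter} proved an analogue for bi-superintuitionistic and tense logics, and Kuznetsov and Muravitsky \cite{KM} proved one for extensions of $\lo{KM}$ and $\lo{GL}$. Je\v{r}\'abek \cite{Jerabek} extended the original theorem to rule systems. Bezhanishvili and Cleani \cite{BC} then established all three isomorphisms for rule systems, a result they call the \emph{general Blok-Esakia theorem}.

In each case the difficulty is to show that every system on the classical side is axiomatized by translations. Blok derives this from an intricate embedding lemma. Stronkowski \cite{Stronkowski} showed that the lemma also yields Je\v{r}\'abek's theorem, and reported finding no essential simplification of its proof. Zakharyaschev \cite{Zakh} and Je\v{r}\'abek use canonical formulae and rules. Bezhanishvili and Cleani rewrite rules as stable canonical rules by filtration, pass to dual spaces, and modify a stable map cluster by cluster. More recent work includes a dual proof of Blok's lemma \cite{ABC} and a proof of the Kuznetsov-Muravitsky isomorphism by pre-filtrations \cite{BC2}.

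In this paper we replace these constructions with the following observation. Call an element \emph{skeletal} if it is a Boolean combination of open elements. For any element $a$ of a $\lo{Grz}$-algebra we have
\[
\lozenge a\land\neg\lozenge(\lozenge a\land\neg a)\ \leq\ a\ \leq\ \lozenge a .
\]
Both bounds are skeletal, and the Grzegorczyk axiom says that $\lozenge$ sends both to $\lozenge a$. So if a Boolean homomorphism $r$ fixes the bounds, then $\lozenge r(a)=\lozenge a=r(\lozenge a)$. Such an $r$ with skeletal values is easy to find, because a finite Boolean algebra retracts onto each of its subalgebras. The same argument applies to $\lo{Grz.t}$ and to $\lo{GL}$.

The ingredients have precedents. The plan of trading arbitrary elements for skeletal ones is Blok's. The lower bound above occurs in Esakia's analysis of $\lo{Grz}$ \cite[Sec.~3.5]{Esakia19}. The closest argument is the proof of the Main Lemma of \cite{BC}, which keeps the maximal points of certain clopen sets in place and redistributes the other points. What is new here, as far as we know, is that \emph{any} Boolean retraction fixing the bounds does the whole job, for all variables and all modalities at once.

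Sections~\ref{sec:prelim} and~\ref{sec:maps} contain classical background, with proofs so that the reader can see everything that is used. The new argument is in Section~\ref{sec:retract}, and the general Blok-Esakia theorem is derived in Section~\ref{sec:results}. Section~\ref{sec:dl}, which is not needed for that theorem, treats the Dummett-Lemmon conjecture. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rule systems}

A \emph{rule} $\Gamma/\Delta$ is a pair of finite sets of formulae. A \emph{rule system} is a set of rules that contains every $\varphi/\varphi$ and is closed under substitution, under adding premises and conclusions, and under cut: from $\Gamma/\Delta\cup\{\varphi\}$ and $\Gamma\cup\{\varphi\}/\Delta$ infer $\Gamma/\Delta$. We write $\lo S\oplus\Sigma$ for the least rule system containing $\lo S$ and $\Sigma$. The name of a standard logic denotes the least rule system containing its theorems, modus ponens, and its necessitation rules. An extension of such a system is a \emph{logic} if it is obtained by adding rules of the form $\varnothing/\varphi$.

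As in \cite{BC}, an index $s\in\{1,2,3\}$ selects an \emph{intuitionistic} and a \emph{classical} signature, together with three base systems.
\[
\begin{array}{c|ll|lll}
s&\text{intuitionistic}&\text{classical}&\lo I_s&\lo C_s&\lo C_s^+\\ \hline
1&\land,\lor,\to,\bot,\top&\text{Boolean},\lozenge&\lo{IPC}&\lo{S4}&\lo{Grz}\\
2&\land,\lor,\to,\leftarrow,\bot,\top&\text{Boolean},\lozenge,\past&\lo{biIPC}&\lo{S4.t}&\lo{Grz.t}\\
3&\land,\lor,\to,\boxtimes,\bot,\top&\text{Boolean},\lozenge&\lo{KM}&\lo{K4}&\lo{GL}
\end{array}
\]
The letter $\heartsuit$ ranges over the \emph{diamonds} of the classical signature: $\lozenge$, and also $\past$ if $s=2$. We put $\square a:=\neg\lozenge\neg a$ and $\bp a:=a\land\square a$. The rule systems extending $\lo I_s$, $\lo C_s$ and $\lo C_s^+$ form complete lattices $\Ext(\lo I_s)$, $\NExt(\lo C_s)$ and $\NExt(\lo C_s^+)$. Unless stated otherwise, $s$ is arbitrary.

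\subsection{Algebraic semantics}

The $\lo{IPC}$-algebras are the Heyting algebras. A $\lo{biIPC}$-algebra has in addition an operation $\leftarrow$ such that $a\leftarrow b\leq c$ iff $a\leq b\lor c$. A $\lo{KM}$-algebra is a Heyting algebra with an operation $\boxtimes$ that preserves finite meets and satisfies
\[
a\leq\boxtimes a,\qquad \boxtimes a\leq b\lor(b\to a),\qquad (\boxtimes a\to a)\leq a .
\]

A $\lo C_s$-algebra is a Boolean algebra with diamonds that preserve finite joins and satisfy $\heartsuit\heartsuit a\leq\heartsuit a$. For $s=1,2$ we also require $a\leq\heartsuit a$, and for $s=2$ that $\past a\leq b$ iff $a\leq\square b$. It is a $\lo C_s^+$-algebra if it satisfies
\begin{align}
a&\leq\heartsuit\bigl(a\land\neg\heartsuit(\heartsuit a\land\neg a)\bigr)&&\text{for each diamond, if }s=1,2,\label{grz}\\
\lozenge a&\leq\lozenge(a\land\neg\lozenge a)&&\text{if }s=3.\label{lob}
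\end{align}
These are the axioms $\square(\square(p\to\square p)\to p)\to p$ (with its past version) and $\square(\square p\to p)\to\square p$, contraposed and evaluated at $p=\neg a$.

A valuation $V$ on an algebra \emph{refutes} $\Gamma/\Delta$ if $V(\gamma)=1$ for all $\gamma\in\Gamma$ and $V(\delta)\neq1$ for all $\delta\in\Delta$. The rule is \emph{valid} in the algebra if no valuation refutes it. The rules valid in a class of algebras form a rule system. If $\lo S$ extends a base system, an \emph{$\lo S$-algebra} is an algebra for that base system in which all rules of $\lo S$ are valid. We use the standard completeness theorem.

\begin{theorem}[cf.\ {\cite[Thm.~2.2]{Jerabek}}]\label{complete}
Let $\lo S$ extend $\lo I_s$ or $\lo C_s$. A rule belongs to $\lo S$ iff it is valid in all $\lo S$-algebras.
\end{theorem}

\begin{proof}
Let $\Gamma/\Delta\notin\lo S$. Using cut, we can split the formulae, one at a time, into sets $X\supseteq\Gamma$ and $Y\supseteq\Delta$ so that no rule of $\lo S$ has all its premises in $X$ and all its conclusions in $Y$. The Lindenbaum algebra obtained by identifying $\varphi$ and $\psi$ when $\varphi\leftrightarrow\psi\in X$ has $X$ as its top element. It refutes $\Gamma/\Delta$, and it validates $\lo S$ because $\lo S$ is closed under substitution. The converse is trivial.
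\end{proof}

Two rules are \emph{equivalent over $\lo S$} if every extension of $\lo S$ that contains one of them contains the other. Formulae are \emph{equivalent over $\lo S$} if they take equal values in all $\lo S$-algebras. By Theorem~\ref{complete}, replacing a premise or conclusion $\varphi$ by an equivalent formula gives an equivalent rule. So does replacing it by $\bp\varphi$, since $\bp a=1$ iff $a=1$.

\section{Mappings and Translations}\label{sec:maps}

\subsection{Mappings on algebras}

Let $\al M$ be a $\lo C_s$-algebra. Call $a$ \emph{open} if $a\leq\square a$. The open elements form a bounded sublattice containing every $\square a$ and, if $s=2$, every $\past a$. The largest open element below $a$ is $\bp a$. We turn this lattice into an algebra $\rho\al M$ of the intuitionistic signature by setting, as appropriate,
\[
a\to b:=\bp(\neg a\lor b),\qquad a\leftarrow b:=\past(a\land\neg b),\qquad \boxtimes a:=\square a .
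\]
For $s=1,2$ this is an $\lo I_s$-algebra. For $s=3$ all the $\lo{KM}$ laws except the last are immediate. The last holds when $\al M$ is a $\lo{GL}$-algebra, since then $\bp(\neg\square a\lor a)\leq\square a\land(\neg\square a\lor a)\leq a$. Thus $\rho$ sends $\lo C_s^+$-algebras to $\lo I_s$-algebras.

Let $\Sk\al M$ be the Boolean subalgebra generated by the open elements, and call its members \emph{skeletal}. Every $\heartsuit a$ is skeletal, so $\Sk\al M$ is a subalgebra of $\al M$, and $\rho\Sk\al M=\rho\al M$. The following facts are classical \cite{MT,Blok,Esakia19,Wolter,KM}.

\begin{proposition}\label{rep}\leavevmode
\begin{enumerate}
\item If $\al M$ is a $\lo C_s$-algebra and $\rho\al M$ is an $\lo I_s$-algebra, then $\Sk\al M$ is a $\lo C_s^+$-algebra.
\item Every $\lo I_s$-algebra is of the form $\rho\al M$ for some $\lo C_s^+$-algebra $\al M$.
\end{enumerate}
\end{proposition}

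\begin{proof}
(1) Let $s=1,2$, let $a$ be skeletal, and put $\ell:=a\land\square(\neg\lozenge a\lor a)$. Suppose \eqref{grz} fails for $\lozenge$, so that the open element $w:=\neg\lozenge\ell$ meets $a$. Take a finite bounded lattice $D$ of open elements such that $w\in D$ and $a$ is a Boolean combination of members of $D$. Let $v\leq w$ be minimal in $D$ with $v\land a\neq0$, and let $v'$ be the join of the members of $D$ strictly below $v$. Then $v'\land a=0$, so $v'\land\lozenge a=0$. The element $v\land\neg v'$ lies below $d$ or $\neg d$ for each $d\in D$, hence below $a$ or $\neg a$. As it meets $a$, it lies below $a$. Therefore $v\land\lozenge a\leq a$, and since $v$ is open, $0\neq v\land a\leq\ell\land w=0$, a contradiction. The same argument applies to $\past$, whose open elements are the complements of those of $\lozenge$.

Let $s=3$. If $\square x\leq x$, then the open element $b:=\square x$ satisfies $\boxtimes b\leq b$, so $b=1$ by the last $\lo{KM}$ law, and $x=1$. In any $\lo{K4}$-algebra the value $x$ of L\"ob's axiom satisfies $\square x\leq x$. Hence the axiom is valid.

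(2) Given an $\lo I_s$-algebra $\al H$, take a Boolean algebra that contains $\al H$ as a bounded sublattice and is generated by it. Each element has the form $a=\bigwedge_i(\neg b_i\lor c_i)$ with $b_i,c_i\in\al H$, and $Ia:=\bigwedge_i(b_i\to c_i)$ is the largest element of $\al H$ below $a$. For $s=1,2$ put $\square:=I$. For $s=2$ let $\past a$ be the least element of $\al H$ above $a$, which exists by the dual argument. For $s=3$ put $\square a:=\boxtimes Ia$. In each case we obtain a $\lo C_s$-algebra $\al M=\Sk\al M$ in which $\bp=I$. This needs checking only for $s=3$, where clearly $Ia\leq\bp a$. As both operators preserve meets, for the converse we may assume $a=\neg b\lor c$, and then
\[
a\land\boxtimes(b\to c)\leq(\neg b\lor c)\land\bigl(b\lor(b\to c)\bigr)\leq b\to c .
\]
Hence $\rho\al M=\al H$, and $\al M$ is a $\lo C_s^+$-algebra by (1).
\end{proof}

\subsection{Translations}

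The \emph{G\"odel translation} $T$ commutes with $\land,\lor,\bot,\top$ and satisfies\footnote{For $s=1,2$ one may write $\square$ for $\bp$. For $s=3$ the clauses in \cite{BC} must be read with $\bp$, in agreement with the definition of $\rho\al M$ given there.}
\begin{align*}
Tp&:=\bp p,& T(\varphi\to\psi)&:=\bp(\neg T\varphi\lor T\psi),\\
T(\boxtimes\varphi)&:=\square T\varphi,& T(\varphi\leftarrow\psi)&:=\past(T\varphi\land\neg T\psi).
\end{align*}
It acts on rules formula by formula. For $\lo L\in\Ext(\lo I_s)$ and $\lo N\in\NExt(\lo C_s)$, put
\[
\tau\lo L:=\lo C_s\oplus T[\lo L],\qquad \sigma\lo L:=\lo C_s^+\oplus T[\lo L],\qquad \rho\lo N:=\{R:TR\in\lo N\}.
\]
We call $\lo N$ a \emph{companion} of $\lo L$ if $\rho\lo N=\lo L$.

\begin{lemma}\label{transfer}
A rule $R$ is valid in $\rho\al M$ iff $TR$ is valid in $\al M$.
\end{lemma}

\begin{proof}
A valuation $V$ on $\al M$ induces a valuation $W(p):=\bp V(p)$ on $\rho\al M$, and every valuation on $\rho\al M$ arises in this way. By induction, $W(\varphi)=V(T\varphi)$.
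\end{proof}

In particular, if $\lo N$ extends $\lo C_s^+$, then $\rho\lo N$ consists of the rules valid in $\rho\al M$ for all $\lo N$-algebras $\al M$. So $\rho\lo N\in\Ext(\lo I_s)$.

A classical formula is \emph{guarded} if it is built by the connectives from formulae $\bp p$ with $p$ a variable. The next lemma is the usual normal form argument (cf.\ \cite{DL,MR}).

\begin{lemma}\label{guarded}
If $\chi$ is guarded, then $\bp\chi$ is equivalent over $\lo C_s$ to some $T\varphi$. Hence a rule consisting of guarded formulae is equivalent over $\lo C_s$ to a rule $TR$, obtained by replacing each of its formulae with a translation.
\end{lemma}

\begin{proof}
Suppose $\chi$ is equivalent to a Boolean combination of translations. Since $T$ commutes with $\land,\lor,\bot,\top$, we can write $\chi$ as $\bigwedge_i(\neg T\varphi_i\lor T\psi_i)$. With $\varphi:=\bigwedge_i(\varphi_i\to\psi_i)$, the formula $\bp\chi$ is equivalent to $T\varphi$. Moreover, $\square\chi$ is equivalent to $T\varphi$ if $s=1,2$, and to $\square\bp\chi$, hence to $T(\boxtimes\varphi)$, if $s=3$. If $s=2$, write $\chi$ also as $\bigvee_j(T\varphi_j'\land\neg T\psi_j')$. Then $\past\chi$ is equivalent to $T\bigvee_j(\varphi_j'\leftarrow\psi_j')$. By induction, every guarded formula satisfies our initial supposition.
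\end{proof}

\section{Blok-Esakia Theorems}

\subsection{The retraction argument}\label{sec:retract}

The axioms \eqref{grz} and \eqref{lob} enter this argument only through the following lemma.

\begin{lemma}[Sandwich Lemma]\label{sandwich}
For each element $a$ of a $\lo C_s^+$-algebra and each diamond $\heartsuit$, there are skeletal elements $\ell\leq a\leq u$ with $\heartsuit\ell=\heartsuit u=\heartsuit a$.
\end{lemma}

\begin{proof}
For $s=1,2$ take $u:=\heartsuit a$ and $\ell:=u\land\neg\heartsuit(u\land\neg a)$, which are skeletal. Since $\ell\leq u\land\neg(u\land\neg a)\leq a\leq u$, we have $\ell=a\land\neg\heartsuit(\heartsuit a\land\neg a)$. So \eqref{grz} says that $a\leq\heartsuit\ell$, whence $\heartsuit a\leq\heartsuit\ell$.

For $s=3$ take $u:=a\lor\lozenge a=\neg\bp\neg a$ and $\ell:=u\land\neg\lozenge a=a\land\neg\lozenge a$, which are again skeletal. Now \eqref{lob} says that $\lozenge a\leq\lozenge\ell$.

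In both cases $\heartsuit a\leq\heartsuit\ell\leq\heartsuit u\leq\heartsuit a$.
\end{proof}

\begin{lemma}[Main Lemma]\label{main}
Let $V$ be a valuation on a $\lo C_s^+$-algebra $\al M$, and let $\Theta$ be a finite set of formulae. There is a valuation $V'$ on $\Sk\al M$ such that $V'(\bp\varphi)=V(\bp\varphi)$ for all $\varphi\in\Theta$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the set of subformulae of the formulae $\bp\varphi$, $\varphi\in\Theta$. Choose a finite Boolean subalgebra $B$ of $\Sk\al M$ that contains the skeletal members of $V[\Xi]$ and, for each $a\in V[\Xi]$ and each diamond, the bounds given by Lemma~\ref{sandwich}. Let $A$ be the finite Boolean algebra generated by $B\cup V[\Xi]$. Below each atom $e$ of $B$ pick an atom $e'$ of $A$. Then
\[
r(a):=\bigvee\{e: e'\leq a\}
\]
defines a Boolean homomorphism $r:A\to B$ that fixes $B$ pointwise.

Put $V'(p):=rV(p)$ for $p\in\Xi$, and $V'(p):=0$ otherwise. We show by induction that $V'(\psi)=rV(\psi)$ for all $\psi\in\Xi$. The Boolean steps are trivial. Let $\psi=\heartsuit\chi$ and $a:=V(\chi)$, with bounds $\ell\leq a\leq u$ for $\heartsuit$. Applying $r$ gives $\ell\leq r(a)\leq u$, so $\heartsuit r(a)=\heartsuit a$. Also $\heartsuit a\in B$. Therefore
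\[
V'(\heartsuit\chi)=\heartsuit r(a)=\heartsuit a=r(\heartsuit a)=rV(\heartsuit\chi).
\]
Finally, for $\varphi\in\Theta$ the element $V(\bp\varphi)$ is open, so it lies in $B$ and is fixed by~$r$.
\end{proof}

We apply the Main Lemma to a single algebra, the free one.

\begin{theorem}[Translation theorem]\label{translation}
Every rule $\Gamma/\Delta$ of the classical signature is equivalent over $\lo C_s^+$ to a rule $TR$. If $\Gamma/\Delta$ is of the form $\varnothing/\varphi$, then $R$ can be taken of that form too.
\end{theorem}

\begin{proof}
Let $\al M$ be the algebra of formulae modulo equivalence over $\lo C_s^+$, and let $V(\varphi):=[\varphi]$. Take $V'$ as in Lemma~\ref{main} for $\Theta:=\Gamma\cup\Delta$. Its values are skeletal, so there are formulae $\psi_1,\dots,\psi_k$ and, for each variable $p$ occurring in $\Theta$, a Boolean formula $\beta_p$ with
\[
V'(p)=[\beta_p(\bp\psi_1,\dots,\bp\psi_k)].
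\]
Take distinct variables $q_1,\dots,q_k$ and substitutions $t,t'$ with
\[
t(p):=\beta_p(\bp q_1,\dots,\bp q_k),\qquad t'(q_j):=\psi_j .
\]
For $\varphi\in\Theta$ we have $[\bp t't(\varphi)]=V'(\bp\varphi)=[\bp\varphi]$. Hence the first and last of the rules
\[
\Gamma/\Delta,\qquad t(\Gamma/\Delta),\qquad t't(\Gamma/\Delta)
\]
are equivalent over $\lo C_s^+$. The second is a substitution instance of the first, and the third of the second, so all three are equivalent. The second consists of guarded formulae, and Lemma~\ref{guarded} completes the proof.
\end{proof}

\begin{remark}
Lemma~\ref{main} shows at once that $\al M$ and $\Sk\al M$ validate the same rules. This is the Main Lemma of \cite{BC}, where $\Sk\al M$ appears as $\sigma\rho\al M$. For $s=1$ it is equivalent, by compactness, to Blok's lemma in the form stated in \cite{Stronkowski}: $\al M$ embeds into an elementary extension of $\Sk\al M$.
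\end{remark}

\subsection{Main results}\label{sec:results}

\begin{theorem}[General Blok-Esakia theorem]\label{be}
For each $s\in\{1,2,3\}$, the maps $\sigma:\Ext(\lo I_s)\to\NExt(\lo C_s^+)$ and $\rho:\NExt(\lo C_s^+)\to\Ext(\lo I_s)$ are mutually inverse isomorphisms of complete lattices.
\end{theorem}

\begin{proof}
Both maps are monotone, so it suffices to show that they are mutually inverse. The inclusions $\sigma\rho\lo N\subseteq\lo N$ and $\lo L\subseteq\rho\sigma\lo L$ hold by definition.

By Theorem~\ref{translation}, each rule of $\lo N$ is equivalent over $\lo C_s^+$ to some $TR$. Then $R\in\rho\lo N$, so $TR$, and with it the given rule, belongs to $\sigma\rho\lo N$. Thus $\sigma\rho\lo N=\lo N$.

If $R\notin\lo L$, then some $\lo L$-algebra refutes $R$. By Proposition~\ref{rep}(2) it is $\rho\al M$ for a $\lo C_s^+$-algebra $\al M$. By Lemma~\ref{transfer}, $\al M$ validates $\sigma\lo L$ and refutes $TR$. Thus $R\notin\rho\sigma\lo L$, and $\rho\sigma\lo L=\lo L$.
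\end{proof}

The theorems of Blok and Esakia, of Wolter, and of Kuznetsov and Muravitsky are the three cases of the next corollary.

\begin{corollary}
The maps $\sigma$ and $\rho$ restrict to mutually inverse isomorphisms between the lattices of logics extending $\lo I_s$ and $\lo C_s^+$.
\end{corollary}

\begin{proof}
For any set $\Sigma$ of rules we have $\sigma(\lo I_s\oplus\Sigma)=\lo C_s^+\oplus T[\Sigma]$. Indeed, the right side $\lo N$ is contained in the left, and $\lo I_s\oplus\Sigma\subseteq\rho\lo N$ gives $\sigma(\lo I_s\oplus\Sigma)\subseteq\sigma\rho\lo N=\lo N$. So $\sigma$ sends logics to logics. By Theorem~\ref{translation}, every logic above $\lo C_s^+$ is $\lo C_s^+\oplus T[\Sigma]$ for a set $\Sigma$ of rules of the form $\varnothing/\varphi$, and so is the image of a logic.
\end{proof}

\begin{corollary}[Interval theorem]\label{interval}
A rule system $\lo N\in\NExt(\lo C_s)$ is a companion of $\lo L\in\Ext(\lo I_s)$ iff $\tau\lo L\subseteq\lo N\subseteq\sigma\lo L$.
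\end{corollary}

\begin{proof}
If the inclusions hold, then $\lo L\subseteq\rho\lo N\subseteq\rho\sigma\lo L=\lo L$. Conversely, let $\rho\lo N=\lo L$. Clearly $\tau\lo L\subseteq\lo N$. Put $\lo N':=\lo C_s^+\oplus\lo N$. If $R\notin\lo L$, then some $\lo N$-algebra $\al M$ refutes $TR$. By Lemma~\ref{transfer} and Proposition~\ref{rep}(1), $\Sk\al M$ is an $\lo N'$-algebra refuting $TR$. Hence $\rho\lo N'=\lo L$, and $\lo N\subseteq\lo N'=\sigma\rho\lo N'=\sigma\lo L$.
\end{proof}

\section{Dummett-Lemmon Conjectures}\label{sec:dl}

In this section $s\in\{1,2\}$. The power set $\wp(Z)$ of a preorder $Z$ is a $\lo C_s$-algebra, with $\lozenge$ the downward closure and $\past$ the upward closure, and $\rho\wp(Z)$ is the algebra of upsets. A classical rule is valid on $Z$ if it is valid in $\wp(Z)$. An intuitionistic rule is valid on a poset $Y$ if it is valid in $\rho\wp(Y)$. A rule system is \emph{Kripke complete} if it is the set of rules valid on some class of such frames.

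The following theorem was conjectured for superintuitionistic logics in \cite{DL}, proved for them in \cite{Zakh}, and obtained in the present generality in \cite{BC}. Like the proof in \cite{BC}, ours ends by expanding points into clusters.

\begin{theorem}
A rule system $\lo L\in\Ext(\lo I_s)$ is Kripke complete iff $\tau\lo L$ is.
\end{theorem}

\begin{proof}
If $\tau\lo L$ is determined by a class of preorders, then by Lemma~\ref{transfer} and Corollary~\ref{interval}, $\lo L=\rho\tau\lo L$ is determined by their poset quotients.

Conversely, let $\lo L$ be Kripke complete, and let a valuation $V$ on a $\tau\lo L$-algebra $\al M$ refute $\Gamma/\Delta$. We must refute $\Gamma/\Delta$ on a frame for $\tau\lo L$. Let $A$ be the finite Boolean subalgebra generated by the values of the subformulae of $\Gamma/\Delta$. Let $B\subseteq\Sk\al M$ be the finite Boolean subalgebra generated by all $\heartsuit a$ with $a\in A$. For $a\in A$, let $\bar a$ be the least element of $B$ above $a$. The map $a\mapsto\bar a$ preserves joins, and $a\leq\bar a\leq\heartsuit a$ gives $\heartsuit\bar a=\heartsuit a$.

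We first move $B$ to a poset. Since $B$ is finite and consists of skeletal elements, there is a valuation on $\al M$ under which each $b\in B$ is the value of a guarded formula $\chi_b$. Consider the rule with premises
\[
\chi_{b\land c}\leftrightarrow\chi_b\land\chi_c,\qquad \chi_{\neg b}\leftrightarrow\neg\chi_b,\qquad \chi_{\heartsuit b}\leftrightarrow\heartsuit\chi_b\quad(\text{when }\heartsuit b\in B)
\]
for $b,c\in B$, and with conclusions $\neg\chi_b$ for $b\neq0$. It is refuted in $\al M$, and by Lemma~\ref{guarded} it is equivalent over $\lo C_s$ to some $TR$. So $R\notin\lo L$, and $R$ fails on a poset $Y$ validating $\lo L$. Then $\wp(Y)$ refutes $TR$, and hence our rule. Sending $b$ to the value of $\chi_b$ under a refuting valuation gives a Boolean embedding $h:B\to\wp(Y)$ with $h(\heartsuit b)=\heartsuit h(b)$ whenever $b,\heartsuit b\in B$.

Now put
\[
Z:=\{(y,e): e\text{ is an atom of }A\text{ and }y\in h(\bar e)\},
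\]
with $(y,e)\leq(y',e')$ iff $y\leq y'$. The projection $\pi:Z\to Y$ is onto, because the elements $\bar e$ join to $1$. So $\rho\wp(Z)\cong\rho\wp(Y)$, and $Z$ validates $\tau\lo L$. Define a Boolean homomorphism $g:A\to\wp(Z)$ by $g(a):=\{(y,e)\in Z:e\leq a\}$. We have $\pi[g(a)]=h(\bar a)$, so $g$ is injective and
\[
\heartsuit g(a)=\pi^{-1}[\heartsuit h(\bar a)]=\pi^{-1}[h(\heartsuit a)].
\]
If $c\in A\cap B$, then $g(c)=\pi^{-1}[h(c)]$, since $e\leq c$ implies $\bar e\leq c$, while $e\leq\neg c$ implies $\bar e\leq\neg c$. Thus $\heartsuit g(a)=g(\heartsuit a)$ whenever $a,\heartsuit a\in A$. By induction, a valuation sending each variable $p$ of $\Gamma/\Delta$ to $gV(p)$ sends each subformula $\varphi$ to $gV(\varphi)$. As $g$ is injective, this valuation refutes $\Gamma/\Delta$ on $Z$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The hard direction of all three Blok-Esakia theorems comes down to one property: each element has skeletal bounds with the same diamond. The proof of the Main Lemma uses nothing else about the operators, except that they are monotone and take skeletal values. In particular, it does not depend on how many there are or how they interact, which is why the tense case needs no separate treatment. In other signatures, the Sandwich Lemma is therefore a natural first statement to test.

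\end{document}
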